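\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}

\begin{document}

\title[Seven universal sums of pentagonal numbers]{A short proof of the universality of seven ternary sums of generalized pentagonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized pentagonal numbers are the integers $p_5(x)=\frac{3x^2-x}2$ with $x\in\z$. Sun conjectured, and Oh proved, that $p_5(x)+bp_5(y)+cp_5(z)$ takes every nonnegative integer value when $(b,c)$ is $(1,6)$, $(1,8)$, $(1,9)$, $(1,10)$, $(2,8)$, $(3,7)$ or $(3,8)$. We deduce all seven cases from the classical theorems on $x^2+y^2+z^2$ and $x^2+y^2+3z^2$ by elementary identities and a simple descent. No genus computation, mass formula or computer calculation is needed.
\end{abstract}

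\maketitle

\section{Introduction}

For $m\ge3$, the values of $p_m(x)=\frac{(m-2)x^2-(m-4)x}2$ at the integers are called {\it generalized $m$-gonal numbers}. Given positive integers $a\le b\le c$, we call the sum $ap_m(x)+bp_m(y)+cp_m(z)$ {\it universal over $\z$} if it takes every nonnegative integer value on $\z^3$. The first example is Gauss' theorem on three triangular numbers, a case of Fermat's assertion on polygonal numbers. Liouville found all the examples with $m=3$.

For $m=5$, Sun \cite{s1} showed that a universal sum must have $a=1$, and that only twenty pairs $(b,c)$ are possible. The pair $(1,1)$ goes back to Guy \cite{g}, six more were settled by Sun \cite{s1}, and another six by Ge and Sun \cite{gs}. Oh completed the classification with the following result.

\begin{thm}[Oh \cite{o}]\label{main}
The sum $p_5(x)+bp_5(y)+cp_5(z)$ is universal over $\z$ for
$$
(b,c)=(1,6),\ (1,8),\ (1,9),\ (1,10),\ (2,8),\ (3,7),\ (3,8).
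$$
\end{thm}

Oh's proof transfers representations between auxiliary ternary lattices by rational isometries. It requires the classes in several genera, machine computations with vectors modulo $3$, $6$, $8$ and $24$, and a separate treatment of the eigenvectors of certain isometries of infinite order. The case $(1,9)$ is derived from a description of all integers represented by a form of class number three, which uses the Minkowski--Siegel formula. (We neither use nor reprove that auxiliary result.) Later accounts such as \cite{bs,s2} refer to \cite{o} for these seven cases, and we know of no other proof of the theorem.

In this article we prove Theorem \ref{main} assuming only two classical facts.
\begin{itemize}
\item[(A)] Every positive integer not of the form $4^k(8l+7)$ is a sum of three squares (Gauss and Legendre; see \cite[Chapter 1]{n}).
\item[(B)] Every positive integer prime to $3$ is of the form $x^2+y^2+3z^2$ (a special case of \cite[Theorem III]{d}).
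\end{itemize}
We start from the same reduction as the earlier papers. We have $24p_5(x)+1=(6x-1)^2$, and the integers prime to $6$ are exactly the numbers $\pm(6x-1)$. So the task is to solve
\begin{equation}\label{eq}
x^2+by^2+cz^2=24n+1+b+c
\end{equation}
with $\gcd(xyz,6)=1$, for every $n\ge0$.

Like Oh, we pass from one solution to another by rational isometries. The simplification comes from following a single coordinate instead of the residue class of a vector. In six of the seven cases it is enough to make $z$ prime to $6$, and one of the primes $2,3$ is dealt with at the outset. If the other prime $p$ always divided $z$, then applying an isometry with both choices of a sign would give further values of $z$, and a combination of these would be less divisible by $p$ than $z$ is. This is absurd when $z$ has the least possible order at $p$. No exceptional square classes arise. The remaining case $(2,8)$ needs just one reflection.

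The identities that we use are old, and so is the idea of using them to remove a common factor; see Jones and Pall \cite[p.~173]{jp}, Sun \cite{s1} and Oh \cite[Lemma 2.4]{o}. More specifically, case (i) of Section 3 sharpens a statement in \cite[Theorem 1.7(iii)]{s1}, which was also proved by descent. The descents in (iv), (vi) and (vii) are variants of \cite[Lemmas 2.1 and 3.6]{s1}. The argument modulo $7$ in (vi) parallels one modulo $5$ in \cite[Section 3]{gs}. The passage to $12n+5$ in (ii), and to $12n+6$ and the form $x^2+5z^2$ in (iv), occurs in \cite{o}, where case (vii) already has an elementary proof.

Throughout, $n$ is a fixed nonnegative integer, and all equations are to be solved in integers.

\section{General tools}

The descent is always the following one.

\begin{lem}\label{descent}
Let $p$ be a prime and let $S\subset p\z$. Suppose that for every $z\in S$, some integral linear combination of elements of $S$ equals $hz/p$, with $h$ an integer prime to $p$. Then $S$ contains no nonzero integer.
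\end{lem}

\begin{proof}
Otherwise choose a nonzero $z\in S$ whose order $e$ at $p$ is least. Then $p^e$ divides every integral combination of elements of $S$, but does not divide $hz/p$.
\end{proof}

If $r^2+k=s^2$, then $(rx\mp kz)^2+k(rz\pm x)^2=s^2(x^2+kz^2)$. Hence each of the following rotations $R_k^\pm$ preserves the form $x^2+kz^2$:
\begin{align*}
R_3^\pm(x,z)&=\Bigl(\frac{x\mp3z}2,\frac{z\pm x}2\Bigr), &
R_5^\pm(x,z)&=\Bigl(\frac{2x\mp5z}3,\frac{2z\pm x}3\Bigr),\\
R_7^\pm(x,z)&=\Bigl(\frac{3x\mp7z}4,\frac{3z\pm x}4\Bigr), &
R_8^\pm(x,z)&=\Bigl(\frac{x\mp8z}3,\frac{z\pm x}3\Bigr).
\end{align*}
Both pairs $R_3^\pm(x,z)$ are integral whenever $x\equiv z\pmod2$.

The next lemma lets us ignore $x$ and $y$. For $b=3$ it amounts to \cite[Lemmas 2.1 and 2.2]{gs}.

\begin{lem}\label{onlyz}
Let $b=1$ or $3$. If \eqref{eq} has a solution with $\gcd(z,6)=1$, then it has one with $\gcd(xyz,6)=1$.
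\end{lem}

\begin{proof}
Since $z^2\equiv1\pmod{24}$, we have $x^2+by^2\equiv1+b\pmod{24}$. For $b=1$, reduction modulo $4$ and $3$ gives $\gcd(xy,6)=1$.

For $b=3$ we have $x\equiv y\pmod2$. If both are odd, choose the sign of $y$ so that $4\mid x+y$; then $R_3^+(x,y)$ has even entries. So we may assume that $(x,y)=(2u,2v)$. Then $u^2+3v^2\equiv1\pmod6$, so $u+v$ is odd and $3\nmid u$. Choose the sign of $v$ so that $3\nmid u+v$. Both entries of $R_3^+(2u,2v)=(u-3v,u+v)$ are now prime to $6$.
\end{proof}

Finally, let $N=u^2+v^2+w^2\equiv5\pmod6$. Exactly one of $u,v,w$ is divisible by $3$. After permuting them and changing a sign if necessary, we have $3\mid w$ and $3\mid u+v$. We then call the representation $(u,v,w)$ {\it normalized}. The reflection below is the case of R\'ealis' identity used in \cite[(1.4)]{s1}.

\begin{lem}\label{reflect}
Let $(u,v,w)$ be a normalized representation of $N\equiv5\pmod6$, and put $t_\pm=\frac23(u+v\pm w)$. Then $t_+$ and $t_-$ are integers congruent to $2$ modulo $4$, $t_+-t_-=4w/3$, and the triples
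$$
T_\pm=(u-t_\pm,\ v-t_\pm,\ \pm w-t_\pm)
$$
also represent $N$ as a sum of three squares.
\end{lem}

\begin{proof}
The numbers $u+v\pm w$ are odd multiples of $3$, which gives the congruence. The squares of the entries of $T_\pm$ add up to $N-2t_\pm(u+v\pm w)+3t_\pm^2=N$.
\end{proof}

\section{The seven ternary sums of pentagonal numbers}

We now prove Theorem \ref{main}. In every case except (v), Lemma \ref{onlyz} shows that it suffices to solve \eqref{eq} with $z$ prime to $6$.

\bigskip

\noindent{\bf (i) $p_5(x)+p_5(y)+6p_5(z)$.} Let $S$ be the set of integers $z$ prime to $3$ for which
$$
12n+4=u^2+v^2+3z^2
$$
is solvable. By (B), write $3n+1=d^2+e^2+3f^2$. We may assume that $3\nmid d$ and, choosing the sign of $f$, that $3\nmid d+f$. Then $12n+4=(d-3f)^2+(2e)^2+3(d+f)^2$, so $S$ is not empty.

Suppose that $S\subset2\z$, and take a solution with $z\in S$. Since $u^2+v^2\equiv4\pmod{12}$, both $u$ and $v$ are even, and we may assume that $3\mid v$ and $u\equiv z\pmod3$. Applying $R_3^\pm$ to $(v,z)$ gives solutions with the same $u$ and with last entries
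$$
z_\pm=\frac{z\pm v}2\equiv-z\pmod3.
$$
Thus $z_+$ and $z_-$ lie in $S$, and so they are even. Now apply $R_3^+$ to $(u,z)$ and $R_3^-$ to $(u,z_\pm)$. The resulting last entries $\frac{z+u}2$ and $\frac{z_\pm-u}2$ are prime to $3$, so they also lie in $S$. But
$$
2\cdot\frac{z+u}2+\frac{z_+-u}2+\frac{z_--u}2=\frac{3z}2,
$$
contrary to Lemma \ref{descent}. Hence some $z\in S$ is odd, and $24n+8=(u+v)^2+(u-v)^2+6z^2$ is the required solution.

\bigskip

\noindent{\bf (ii) $p_5(x)+p_5(y)+8p_5(z)$.} Let $S$ be the set of odd integers $z$ for which
$$
12n+5=u^2+v^2+(2z)^2
$$
is solvable. By (A), $12n+5$ has a normalized representation, and exactly two of its entries are even. If both are divisible by $4$, the corresponding entries of $T_+$ are congruent to $2$ modulo $4$. So in any case $S$ is not empty.

Suppose that $S\subset3\z$, and take a solution with $z\in S$, $u$ odd and $v$ even. Then $3\nmid v$, so $v/2\notin S$, which forces $4\mid v$. Choose the sign of $u$ so that $(u,v,2z)$ is normalized. By Lemma \ref{reflect}, the numbers $(v-t_\pm)/2$ are odd and lie in $S$. They differ by $4z/3$, contrary to Lemma \ref{descent}. Hence some $z\in S$ is prime to $3$, and $24n+10=(u+v)^2+(u-v)^2+8z^2$ is the required solution.

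\bigskip

\noindent{\bf (iii) $p_5(x)+p_5(y)+9p_5(z)$.} Let $S$ be the set of integers $z$ for which
$$
24n+11=x^2+y^2+(3z)^2
$$
is solvable. By (A), $24n+11$ is a sum of three squares. In any such representation all entries are odd and exactly one is divisible by $3$. So $S$ is a nonempty set of odd integers.

Suppose that $S\subset3\z$. For $z\in S$, apply Lemma \ref{reflect} to a normalized representation $(x,y,3z)$. Since
$$
T_+-T_-=(-4z,-4z,2z)\equiv(0,0,0)\pmod3,
$$
the entries of $T_+$ and $T_-$ that are divisible by $3$ occupy the same position. Dividing them by $3$ gives two elements of $S$ whose difference is $-4z/3$ or $2z/3$, contrary to Lemma \ref{descent}. Hence some $z\in S$ is prime to $6$.

\bigskip

\noindent{\bf (iv) $p_5(x)+p_5(y)+10p_5(z)$.} By (A), $60n+30$ is a sum of three squares. The nonzero squares modulo $5$ are $\pm1$, so one of the three is divisible by $5$. Write $60n+30=d^2+e^2+25z^2$. Then $d^2\equiv4e^2\pmod5$, and we may assume that $d\equiv2e\pmod5$. With $u=(2d+e)/5$ and $v=(d-2e)/5$ we get
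$$
12n+6=u^2+v^2+5z^2.
$$
Let $S$ be the set of odd $z$ for which this equation is solvable. Every solution has $u^2+v^2\equiv z^2\pmod3$, so $u^2$ or $v^2$ is congruent to $z^2$ modulo $3$. If $z$ is even, then $u$ and $v$ are odd, and we may assume that $u\equiv z\pmod3$. Then $R_5^+(u,z)$ is integral and its last entry $(2z+u)/3$ is odd. So $S$ is not empty.

Suppose that $S\subset3\z$, and take a solution with $z\in S$. Then $u$ and $v$ are divisible by $3$, and one of them, say $u$, is odd. Applying $R_5^\pm$ to $(u,z)$ shows that both numbers $(2z\pm u)/3$ lie in $S$. Their sum is $4z/3$, contrary to Lemma \ref{descent}. Hence some $z\in S$ is prime to $3$, and $24n+12=(u+v)^2+(u-v)^2+10z^2$ is the required solution.

\bigskip

\noindent{\bf (v) $p_5(x)+2p_5(y)+8p_5(z)$.} By (A), $24n+11$ has a normalized representation $(u,v,w)$. Its entries are odd, so their squares are congruent to $1$ or $9$ modulo $16$. If all three squares are congruent modulo $16$, take the sign for which $v\mp w\equiv2\pmod4$. By Lemma \ref{reflect}, the last two entries of $T_\pm$ satisfy
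$$
(v-t_\pm)^2-(\pm w-t_\pm)^2=v^2-w^2-2t_\pm(v\mp w)\equiv8\pmod{16}.
$$
So there is always a representation whose three squares are not all congruent modulo $16$. Label it $(u,v,w)$ so that $3\mid w$ and $v^2-w^2\equiv8\pmod{16}$, and choose the sign of $w$ so that $v\equiv w\pmod4$. Then
$$
24n+11=u^2+2y^2+8z^2,\qquad\text{where } y=\frac{v+w}2,\quad z=\frac{v-w}4.
$$
Since $3\nmid uv$, both $u$ and $yz=(v^2-w^2)/8$ are prime to $6$.

\bigskip

\noindent{\bf (vi) $p_5(x)+3p_5(y)+7p_5(z)$.} By (B), write
$$
7(24n+11)=u^2+v^2+3w^2.
$$
We first arrange that $7\mid u$. By symmetry we need only consider the case $7\nmid uv$. The left side is congruent to $1$ modulo $4$, so one of $u,v$, say $u$, has the same parity as $w$. Modulo $7$ we have $u^2+v^2\equiv(2w)^2$, while the sums $3,5,6$ of two distinct nonzero squares are not squares. Hence $u^2\equiv v^2\equiv2w^2\equiv(3w)^2\pmod7$, and one of the integral pairs $R_3^\pm(u,w)$ has its first entry divisible by $7$.

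So let $u=7z$. Then $v^2\equiv4w^2\pmod7$, and we may assume that $v\equiv2w\pmod7$. With $x=(2v+3w)/7$ and $y=(v-2w)/7$ we get
$$
24n+11=x^2+3y^2+7z^2.
$$
Thus the set $S$ of all $z$ for which this equation is solvable is not empty. Its elements are prime to $3$, because $x^2+z^2\equiv2\pmod3$.

Suppose that $S\subset2\z$, and take a solution with $z\in S$. Reduction modulo $4$ shows that $x$ is even and $y$ is odd. Then $x^2\equiv z^2\pmod8$, so $x\equiv z\equiv-z\pmod4$ and both pairs $R_7^\pm(x,z)$ are integral. Their last entries lie in $S$ and add up to $3z/2$, contrary to Lemma \ref{descent}. Hence some $z\in S$ is prime to $6$.

\bigskip

\noindent{\bf (vii) $p_5(x)+3p_5(y)+8p_5(z)$.} Let $S$ be the set of odd integers $z$ for which
$$
24n+12=x^2+3y^2+8z^2
$$
is solvable with $x$ even. By (A), $4n+2=u^2+v^2+w^2$ with $u,v$ odd and $w$ even. Choose the sign of $u$ so that $u+v+w\equiv2\pmod4$. Jacobi's identity (compare \cite[Lemma 2.3]{gs})
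$$
6(u^2+v^2+w^2)=(u+v-2w)^2+3(u-v)^2+8\Bigl(\frac{u+v+w}2\Bigr)^2
$$
shows that $S$ is not empty.

Suppose that $S\subset3\z$, and take a solution with $z\in S$ and $x$ even. Then $3\mid x$, so both pairs $R_8^\pm(x,z)$ are integral, with even first entry and odd last entry. Their last entries lie in $S$ and add up to $2z/3$, contrary to Lemma \ref{descent}. Hence some $z\in S$ is prime to $6$, and Theorem \ref{main} is proved. \qed

\end{document}
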